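# Dedekind Completeness and the Archimedean Axiom in Constructive Mathematics

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, constructively, a Dedekind complete ordered field need not be Archimedean. Here completeness means that every located two-sided cut of the field has a cut point, which yields Bishop's least upper bound principle. Our main result is that every computable real closed field is a cofinal subfield of a Dedekind complete ordered field in the effective topos. Complete fields with infinitesimals are therefore consistent with dependent choice, Markov's principle and Church's thesis. We also show that every real closed field is the field of global points of a Dedekind complete field in a Grothendieck topos. That field has a decidable order, and its unit interval has the Heine–Borel property for sequences of intervals. In the other direction, we prove from countable choice that a Dedekind complete field with a dense sequence is Archimedean. It follows that the Archimedean axiom is redundant in function realisability.

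## 1 Introduction

In classical mathematics the real numbers are characterised as the complete ordered field, and the Archimedean property is one of the first consequences of this description. Constructive axiomatisations of the reals [Bri99, BT09] assume both properties. This paper is concerned with whether they have to: *is every Dedekind complete ordered field Archimedean, without excluded middle?*

**Completeness.** The question depends on what completeness means. Asking for suprema of all inhabited bounded subsets is too strong, because the existence of such a field already implies excluded middle [Bau19]. The reals do constructively have a cut point for every *located* cut $(L,U)$, meaning that $a<b$ implies $a\in L$ or $b\in U$. This is the notion we study. The subsets $L$ and $U$ are otherwise arbitrary, and are not assumed to be decidable or definable.

**Constructivity.** The classical proof separates the positive infinite elements of a field from the rest and observes that this cut has no cut point. Constructively, there is no reason for this cut to be located. But the failure of one proof does not settle the matter, since there are many other cuts to try. For example, a field with an infinitesimal has no cut point for a cut given by a strictly increasing and a strictly decreasing sequence of rationals. In a counterexample, all such cuts must fail to be located.

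**Models.** Since excluded middle rules out counterexamples, we look for them in toposes. We give two constructions. In a topos of sheaves, we apply locatedness to a generic pair $a<b$ and find that every located cut is semialgebraic. In the effective topos, locatedness is witnessed by a program, and we build a field on which no program locates a gap. We must then compute the cut point from the program, and be able to do arithmetic with the result.

### 1.1 Related work

Bridges [Bri99] axiomatises the reals using both the Archimedean axiom and Bishop's least upper bound principle [BB85]. Bauer and Taylor [BT09] likewise require both the Archimedean axiom and Dedekind completeness of the real line in Abstract Stone Duality. As far as we know, the suggestion that a computable, Dedekind complete number system might have infinitesimals, in the manner of Conway's numbers, goes back to Taylor's work on that theory [BT09, Tay10]. Other characterisations of the reals build in the density of the rationals [Uni13, Section 11.2], [Jos18].

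The closest earlier result that we know of is the one mentioned above, due to Bartels and presented by Bauer [Bau19]. It shows that a field with *unrestricted* suprema is Archimedean, by deriving excluded middle, and so does not apply to located cuts.

Constructive non-Archimedean fields are well known. Lombardi and Mahboubi treat the Laurent series $\mathbb Q((\varepsilon))$ in [LM24, Section C.4]. This field is not Dedekind complete, because finitely many coefficients decide whether a series is infinite. Sheaf models with infinitesimals also appear in constructive nonstandard analysis [Moe95, Pal98], from which we borrow the form of a transfer lemma.

### 1.2 Outline and summary of contributions

**Section 2** fixes our definitions and lists the facts about real closed fields that we use.

**Section 3** shows that, with countable choice, separable Dedekind complete fields are Archimedean (Theorem 3.1). In function realisability, separability is automatic.

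**Section 4** constructs a Dedekind complete field of sheaves from any real closed field (Theorem 4.3). This already answers the question above in the negative.

**Section 5** contains our main result (Theorem 5.1): there are Dedekind complete fields with infinitesimals in the effective topos.

The notes at the end of Sections 3–5 record where the techniques come from.

## 2 Ordered fields and cuts

Sections 2.1 and 3.1 are constructive and can be read in any topos with a natural numbers object. Elsewhere we study particular toposes from the outside, and our metatheory is classical set theory with choice.

### 2.1 Basic definitions

**Definition 2.1** (Ordered field; cf. [Uni13, Section 11.2]). An *ordered field* is a commutative ring $F$ with a relation $<$ and binary operations $\min$ and $\max$ such that, writing $x\le y$ for $\neg(y<x)$:

1. $<$ is irreflexive and transitive, and $\le$ is a partial order with meets $\min$ and joins $\max$;
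2. $0<1$, and $x<y\iff x+z<y+z$, and if $0<z$ then $x<y\iff xz<yz$;
3. $<$ is *cotransitive*: if $x<y$, then $x<z$ or $z<y$;
4. $x$ is invertible if and only if $x<0$ or $0<x$.

Every ordered field contains the rationals.

**Definition 2.2** (Archimedean, infinitesimal, separable). An ordered field $F$ is *Archimedean* if for every $x\in F$ there exists $n\in\mathbb N$ with $x<n$. An *infinitesimal* is an element $\varepsilon>0$ with $n\varepsilon<1$ for all $n\in\mathbb N$. The field is *separable* if there is a sequence $(d_n)$ in $F$ such that, whenever $a<b$, there exists $n$ with $a<d_n<b$.

A field with an infinitesimal $\varepsilon$ is not Archimedean, as $1/\varepsilon$ exceeds every natural number.

**Definition 2.3** (Cut, Dedekind completeness). A *cut* of $F$ is a pair $(L,U)$ of subsets of $F$ that is

1. *inhabited*: both $L$ and $U$ have an element;
2. *rounded*: $a\in L$ if and only if $a<a'$ for some $a'\in L$, and $b\in U$ if and only if $b'<b$ for some $b'\in U$;
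3. *disjoint*: no element is in both $L$ and $U$;
4. *located*: if $a<b$, then $a\in L$ or $b\in U$.

An element $x$ is its *cut point* if $L=\{a\mid a<x\}$ and $U=\{b\mid x<b\}$. The field is *Dedekind complete* if every cut has a cut point.

Our examples also satisfy the form of completeness used in Bishop-style analysis.

**Lemma 2.4** (Bishop's least upper bound principle). *Let $S$ be an inhabited subset of a Dedekind complete field that is bounded above. Suppose that, whenever $a<b$, either $a<s$ for some $s\in S$ or $b$ is an upper bound of $S$. Then $S$ has a supremum: an upper bound $x$ such that every $a<x$ is exceeded by some element of $S$.*

*Proof.* Let $L$ consist of the elements strictly below some element of $S$, and $U$ of those strictly above some upper bound of $S$. The pair is inhabited and disjoint, and it is rounded by taking midpoints. For locatedness, apply the hypothesis to $a<(a+b)/2$. The cut point $x$ is an upper bound because $x\notin L$, and every $a<x$ is in $L$. ∎

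### 2.2 Real closed fields

We now reason classically.

**Definition 2.5** (Gap). A *gap* of $F$ is a cut $(L,U)$ with $L\cup U=F$.

**Lemma 2.6.** *A cut that is not a gap has a cut point.*

*Proof.* Take $x\notin L\cup U$. If $a<x$, then $a\in L$ by locatedness. If $x\le a$, then $a\notin L$, because $L$ is a lower set. The argument for $U$ is symmetric. ∎

For a real closed field $K$, *definable* means first-order definable with parameters in the language of ordered rings. We use the maximum norm on $K^n$. The following facts are standard, see [BCR98, Chapters 2 and 5] and [vdD98, Chapters 2–4, 6 and 8].

- **(R1)** The theory of real closed fields has effective quantifier elimination, so extensions of real closed fields are elementary. If $k$ is real closed, then every element of the real closure of an ordered extension $k(\bar x)$ is the value at $\bar x$ of a function definable over $k$.
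- **(R2)** A definable subset of $K$ is a finite union of points and intervals. In a definable family, the number of these is bounded.
- **(R3)** Every definable surjection has a definable section.
- **(R4)** The domain of a definable function has a finite definable partition such that the function is continuous on each piece. In particular, a definable function $K\to K$ is continuous outside a finite set.
- **(R5)** A continuous definable function on a closed and bounded definable subset of $K^n$ is bounded and uniformly continuous, and it extends to a continuous definable function on $K^n$.
- **(R6)** Every nonempty definable set $X$ has a dimension in $\mathbb N$. We have $\dim\overline X=\dim X$ and $\dim(\overline X\setminus X)<\dim X$, where $\dim\emptyset=-\infty$. The dimension of a finite union is the largest of the dimensions.

## 3 Separable fields

We begin with a positive result, which also shows what a counterexample has to avoid.

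### 3.1 A diagonal argument

**Theorem 3.1.** *Assuming countable choice, every separable Dedekind complete ordered field is Archimedean.*

*Proof.* Let $(d_n)$ be a dense sequence in $F$. By cotransitivity and countable choice, we have a function $c(n,p,q)\in\{0,1\}$, defined for $n\in\mathbb N$ and rationals $p<q$, such that the value $0$ implies $p<d_n$ and the value $1$ implies $d_n<q$.

We define rationals $p_n<q_n$, starting from $p_0=0$ and $q_0=1$. With $h=(q_n-p_n)/5$, put
$$
(p_{n+1},q_{n+1})=\begin{cases}(p_n+h,\;p_n+2h)&\text{if } c(n,p_n+2h,p_n+3h)=0,\\ (p_n+3h,\;p_n+4h)&\text{otherwise.}\end{cases}
$$
Then $p_n<p_{n+1}<q_{n+1}<q_n$. Moreover, $q_{n+1}<d_n$ in the first case and $d_n<p_{n+1}$ in the second. The subsets
$$
L=\{a\mid \exists n.\;a<p_n\},\qquad U=\{b\mid\exists n.\;q_n<b\}
$$
are inhabited, rounded and disjoint. For locatedness, suppose that $a<b$ and take $n$ with $a<d_n<b$. If $q_{n+1}<d_n$ then $b\in U$, and if $d_n<p_{n+1}$ then $a\in L$. So $(L,U)$ has a cut point $z$.

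Now let $x\in F$ be arbitrary and put $y=\max(x,1)$. Since $z-1/y<z$, there exists $n$ with $z-1/y<p_n$. We also have $p_{n+1}<z$, because $p_{n+1}\in L$. Hence $p_{n+1}-p_n<1/y$, so $x$ is below the rational number $1/(p_{n+1}-p_n)$. ∎

Choice is only used to obtain $c$. In particular, it is not needed if the order is decidable.

### 3.2 Function realisability

We write $\mathsf{RT}(\mathcal K_2)$ for the function realisability topos, which validates countable choice [vO08, Section 4.3]. Its realisers are the elements of Baire space $\mathbb N^{\mathbb N}$, and application is continuous on its domain.

**Proposition 3.2.** *Every ordered field in $\mathsf{RT}(\mathcal K_2)$ is separable.*

*Proof.* Let $F$ be an object with the structure of an ordered field. For $y$ in its underlying set, let $E(y)$ be the set of realisers of $y=y$. The union $A$ of the sets $E(y)$ is a nonempty subspace of Baire space, so it has a dense sequence $(\alpha_n)$. Choose $d_n$ with $\alpha_n\in E(d_n)$. Every sequence of realisers is tracked by a realiser, so $n\mapsto d_n$ defines a morphism $\mathbb N\to F$.

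Suppose that we are given realisers for $a$, $b$ and $a<b$. Using the points that divide the interval into quarters, we obtain elements $a<u<m<v<b$ together with realisers for them and for these inequalities. For $\alpha\in E(y)$, cotransitivity then produces realisers of
$$
a<y\ \vee\ y<u\qquad\text{and}\qquad v<y\ \vee\ y<b.
$$
Which disjuncts are selected is a locally constant function of $\alpha\in A$. For $\alpha\in E(m)$ they must be $a<y$ and $y<b$, because $m<u$ and $v<m$ have no realisers. So the same disjuncts are selected at some $\alpha_n$. Searching for the first such $n$ yields a realiser of $\exists n.\;a<d_n<b$. ∎

**Corollary 3.3.** *Every Dedekind complete ordered field in $\mathsf{RT}(\mathcal K_2)$ is Archimedean.*

*Proof.* Combine Theorem 3.1 and Proposition 3.2. ∎

### 3.3 Notes

The nested intervals in Theorem 3.1 are those of Cantor's first proof that the reals are uncountable. The function $c$ gives each $d_n$ a locator in the sense of Booij [Boo18]. Proposition 3.2 is an order-theoretic analogue of Bauer and Swan's theorem [BS19] that all metric spaces in $\mathsf{RT}(\mathcal K_2)$ are separable. Like theirs, it is a statement about each object of the topos separately.

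## 4 A complete field of sheaves

Fix a real closed field $K$. By (R2), its definable cuts have cut points. We describe a topos in which it has no other cuts.

### 4.1 The site of definable sets

**Definition 4.1** ($\mathcal E_K$, $R$). Let $\mathcal S_K$ be the category of definable subsets of the powers $K^n$ and definable maps, which need not be continuous. We declare finite definable partitions to be covers, including the empty cover of $\emptyset$. We write $\mathcal E_K$ for the topos of sheaves on this site and $R$ for the sheaf represented by $K$.

Representable presheaves are sheaves because definable maps can be defined by cases. Thus $R(X)$ is the set of definable maps $X\to K$, and we give $R$ the pointwise operations and order. The natural numbers object is the coproduct of countably many copies of $1$. Its sections over $X$ are the maps $X\to\mathbb N$ with finite image and definable fibres.

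We use Kripke–Joyal semantics [MM92, Section VI.7], omitting restriction maps from the notation. On this site it has the following properties.

- **(K1)** $X\Vdash\Phi\vee\Psi$ if and only if $X=X_0\sqcup X_1$ for definable sets with $X_0\Vdash\Phi$ and $X_1\Vdash\Psi$. Only $\emptyset$ forces falsity.
- **(K2)** $X\Vdash\exists a\in A.\,\Phi(a)$ if and only if $X\Vdash\Phi(a)$ for some $a\in A(X)$. Indeed, witnesses on the pieces of a partition can be glued.
- **(K3)** If $Y\to X$ is a definable surjection and $Y$ forces the restriction of $\Phi$, then $X\Vdash\Phi$. To see this, restrict along a section given by (R3).

**Lemma 4.2** (Transfer). *For a first-order formula $\theta$ of ordered rings and a tuple $\bar f$ in $R(X)$, we have $X\Vdash\theta(\bar f)$ if and only if $K\models\theta(\bar f(x))$ for every $x\in X$. In particular, $R$ is a real closed ordered field with decidable order.*

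*Proof.* We use induction on $\theta$. Atomic formulas, falsity and conjunctions are immediate. For disjunctions, use (K1) and the definable set on which the first disjunct holds. For existential quantifiers, use (K2) and (R3). For implications and universal quantifiers, one direction follows by restricting to the points of $X$. The other follows because pointwise truth is preserved by restriction along any map $Y\to X$. ∎

### 4.2 Dedekind completeness

**Theorem 4.3.** *The ordered field $R$ is Dedekind complete in $\mathcal E_K$, and its field of global points is $K$. If $K$ has an infinitesimal, then so does $R$.*

*Proof.* Let $L$ and $U$ be sections of the power object of $R$ over $X$, and suppose that $X$ forces $(L,U)$ to be a cut. For $x\in X$, put
$$
L_x=\{a\in K\mid\{x\}\Vdash a\in L\},\qquad U_x=\{b\in K\mid\{x\}\Vdash b\in U\}.
$$
Over a one-point set, forcing commutes with disjunction and existential quantification, and falsity is not forced. So $(L_x,U_x)$ is a cut of $K$ in the ordinary sense.

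We claim that the set $A=\{(x,a)\mid x\in X,\ a\in L_x\}$ is definable. The set $P=\{(x,a,b)\in X\times K^2\mid a<b\}$ forces $a<b$, where $a$ and $b$ now denote projections. By locatedness and (K1), we have a definable partition $P=P_0\sqcup P_1$ with
$$
P_0\Vdash a\in L\qquad\text{and}\qquad P_1\Vdash b\in U.
$$
If $(x,a,b)\in P_0$, then $a\in L_x$ by restricting to this point. Conversely, if $a\in L_x$, choose $b\in L_x$ with $a<b$. Then $b\notin U_x$, so $(x,a,b)\in P_0$. Hence $A$ is the image of $P_0$ under a projection, which proves the claim. Moreover, $A\Vdash a\in L$ by (K3).

It follows that for all definable maps $f\colon Y\to X$ and $g\colon Y\to K$, with $L$ restricted along $f$,
$$
Y\Vdash g\in L\iff g(y)\in L_{f(y)}\text{ for every }y\in Y.\tag{$*$}
$$
From left to right we restrict to points. From right to left we use that $(f,g)$ factors through $A$. By symmetry, the same equivalence holds for $U$.

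Each $L_x$ is definable, nonempty and bounded above, so it has a supremum $c(x)\in K$ by (R2). The supremum is in neither $L_x$ nor $U_x$, by roundedness, so it is the cut point of $(L_x,U_x)$ as in Lemma 2.6. The function $c$ is definable because $A$ is, so $c\in R(X)$. Now $(*)$ and its counterpart for $U$ say precisely that $X$ forces $c$ to be the cut point of $(L,U)$.

Finally, $R(1)=K$. If $\varepsilon\in K$ is infinitesimal, then $n\varepsilon<1$ holds pointwise for every section $n$ of the natural numbers object, so $\varepsilon$ is infinitesimal in $R$. ∎

### 4.3 Choice and compactness

Adding dependent choice and compactness of the unit interval does not restore the Archimedean property.

**Proposition 4.4.** *The topos $\mathcal E_K$ validates dependent choice. It also validates that every sequence of open intervals covering $[0,1]\subseteq R$ has an initial segment that covers $[0,1]$.*

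*Proof.* Suppose that $X$ forces a relation $\rho$ on a sheaf $A$ to be total, and let $a_0\in A(X)$. By (K2), we can successively choose $a_{n+1}\in A(X)$ with $X\Vdash\rho(a_n,a_{n+1})$. Since the natural numbers object is a coproduct of copies of $1$, these form a section of $A^{\mathbb N}$ over $X$ with the required property.

Next, suppose that $X\Vdash\forall t\in[0,1].\,\exists n.\;a_n<t<b_n$. Apply this to the projection $t$ over $X\times[0,1]$. By (K2) there is a witness $n$, and it takes finitely many values, all at most $m$ say. Lemma 4.2 then shows that $X$ forces the intervals $(a_0,b_0),\dots,(a_m,b_m)$ to cover $[0,1]$. ∎

### 4.4 Notes

Sites of definable sets are standard in categorical logic, and Lemma 4.2 follows the transfer theorems of [Moe95, Pal98]. The existence of suprema of bounded definable sets is a familiar part of o-minimality. What Theorem 4.3 adds is that locatedness forces an arbitrary cut to be definable.

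## 5 A complete field in the effective topos

We turn to the effective topos $\mathsf{Eff}$, which validates dependent choice, Markov's principle and Church's thesis [Hyl82, vO08]. An ordered field is *computable* if its carrier is a decidable set of numbers and its operations and order are computable. Such a field is also an ordered field in $\mathsf{Eff}$.

**Theorem 5.1.** *For every computable real closed field $k$ there is a Dedekind complete ordered field $F$ in $\mathsf{Eff}$ that contains $k$ as a cofinal ordered subfield. The carrier of $F$ is a modest set.*

The construction has three parts. In Section 5.1 we extend $k$ to a field $K$, with names for its elements, such that no program locates a gap. In Section 5.2 we allow programs that locate a point to serve as further names. In Section 5.3 we show that elements named in this way can still be compared. We then assemble the proof in Section 5.4.

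Fix $k$ for the rest of this section. A *formula* is a first-order formula of ordered rings with constants from $k$. By (R1), the truth of sentences in $k$ is decidable. We write $\varphi_e$ for the partial computable function with index $e$, and we code finite objects by numbers without further mention.

**Definition 5.2** (Locating). Let $N$ be a set of numbers, each $a\in N$ having a value $[\![a]\!]$ in some ordered field. A number $e$ *locates* a cut $(L,U)$ *on $N$* if, for all $a,b\in N$ with $[\![a]\!]<[\![b]\!]$, either
$$
\varphi_e(a,b)=0\text{ and }[\![a]\!]\in L,\qquad\text{or}\qquad\varphi_e(a,b)=1\text{ and }[\![b]\!]\in U.
$$
It *locates the point* $x$ if it locates the cut whose cut point is $x$.

The answer may depend on the names $a$ and $b$, and not just on their values.

### 5.1 A field without computable gaps

We will construct elements $x_1,x_2,\dots$ and numbers $i_0,i_1,\dots$, together with a chain of real closed fields
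$$
k=K_0\subseteq K_1\subseteq K_2\subseteq\cdots,
$$
such that, for every $s$,

1. $K_s$ is the real closure of $k(x_1,\dots,x_s)$;
2. $\varphi_{i_s}$ sends each formula $\theta(v_1,\dots,v_s)$ to the truth value of $\theta(x_1,\dots,x_s)$;
3. $k$ is cofinal in $K_s$.

The sequence $(i_s)$ is not required to be computable. Instead, each name carries the index that it needs.

**Definition 5.3** (Basic name, $\mathcal B_s$, $\mathcal B$). A *basic name of stage $s$* is a triple $\langle s,i_s,\psi\rangle$, where $\psi(v_1,\dots,v_s,w)$ is a formula such that $\psi(x_1,\dots,x_s,w)$ has exactly one solution. Its value is that solution. We write $\mathcal B_s$ for the set of basic names of stage at most $s$, and $\mathcal B$ for the set of all basic names.

Each $\mathcal B_s$ is decidable, and by (R1) its values are exactly the elements of $K_s$. Moreover, a single algorithm decides every formula at the values of any finite list of basic names: it uses the index stored in a name of the highest stage, or $i_0$ if the list is empty.

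**Lemma 5.4.** *Suppose that the construction has been carried out up to stage $e$, and that $e$ locates a gap $(L,U)$ of $K_e$ on $\mathcal B_e$. Write $\bar x=(x_1,\dots,x_e)$, and let $\theta_0,\theta_1,\dots$ be an effective enumeration, without repetitions, of the formulas in $v_1,\dots,v_{e+1}$.*

1. *The number $e$ locates no other gap of $K_e$ on $\mathcal B_e$.*
2. *We can compute names of elements $a_0\le a_1\le\cdots$ of $L$ and $b_0\ge b_1\ge\cdots$ of $U$, and truth values $\tau_n$, such that $\theta_n(\bar x,w)$ has the truth value $\tau_n$ for all $w\in[a_n,b_n]$.*
3. *Some real closed extension of $K_e$ has an element $z$ with $L<z<U$. For such a $z$, the truth value of $\theta_n(\bar x,z)$ is $\tau_n$, and $K_e$ is cofinal in the real closure of $K_e(z)$.*

*Proof.* (1) Let $a\in\mathcal B_e$. Then $[\![a]\!]\in L$ if and only if $\varphi_e(a,b)=0$ for some $b\in\mathcal B_e$ with $[\![a]\!]<[\![b]\!]$. For the forward direction, choose $b$ with $[\![a]\!]<[\![b]\!]\in L$, so that the answer $1$ is excluded. There is a symmetric description of $U$. Hence $e$ determines the gap. Running the two searches in parallel also decides whether $[\![a]\!]\in L$.

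(2) By (R2), the subset of $K_e$ defined by $\theta_n(\bar x,w)$ has finitely many boundary points. Since $L$ has no greatest element and $U$ has no least, there are $a_n\in L$ and $b_n\in U$ such that $[a_n,b_n]$ avoids these points and lies in the previous interval. The formula has a constant truth value on this interval. The conditions in (2) are decidable, so we find suitable names by search.

(3) The element $z$ exists by the compactness theorem. It lies between $a_n$ and $b_n$, so $\theta_n(\bar x,z)$ has truth value $\tau_n$ by (R1). An element of the real closure of $K_e(z)$ has the form $h(z)$ with $h$ definable over $K_e$. By (R4), $h$ is continuous on some $[a,b]$ with $a\in L$ and $b\in U$. By (R5), it is bounded there by an element of $K_e$, and by (R1) this element bounds $h(z)$ too. ∎

**The construction.** Let $i_0$ be an index for deciding sentences in $k$. Given the data up to stage $e$, we define $x_{e+1}$ and $i_{e+1}$ by distinguishing three cases. In the last two we use the notation of Lemma 5.4.

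*Case 1: $e$ locates no gap of $K_e$ on $\mathcal B_e$.* Put $x_{e+1}=0$, and let $i_{e+1}$ be an index for substituting $0$ for $v_{e+1}$ and applying $\varphi_{i_e}$.

*Case 2: $e$ locates a gap $(L,U)$, and for every positive $\delta\in K_e$ there is $a\in L$ with $a+\delta\in U$.* Put $x_{e+1}=z$, and let $i_{e+1}$ be an index for $\theta_n\mapsto\tau_n$.

*Case 3: $e$ locates a gap $(L,U)$, and $L+\delta\subseteq L$ for some positive $\delta\in K_e$.* The idea is to let $x_{e+1}$ follow the gap until $\varphi_e$ gives an answer about it, and then to place it on the wrong side. Using a formula that defines $\delta$ from $\bar x$, form for each number $i$ the triples
$$
u_i=\langle e+1,\;i,\;w=v_{e+1}\rangle,\qquad u_i'=\langle e+1,\;i,\;w=v_{e+1}+\delta\rangle.
$$
By Kleene's recursion theorem there is an index $i$ such that $\varphi_i(\theta_n)$ is

- the truth value of $\theta_n(\bar x,b_t)$, if $\varphi_e(u_i,u_i')$ halts after exactly $t\le n$ steps with output $0$;
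- the truth value of $\theta_n(\bar x,a_t)$, if it halts after exactly $t\le n$ steps with output $1$;
- $\tau_n$, otherwise.

Put $i_{e+1}=i$ and
$$
x_{e+1}=\begin{cases}b_t&\text{if }\varphi_e(u_i,u_i')\text{ halts after exactly }t\text{ steps with output }0,\\ a_t&\text{if it halts after exactly }t\text{ steps with output }1,\\ z&\text{otherwise.}\end{cases}
$$
For $n<t$, both $a_t$ and $b_t$ lie in $[a_n,b_n]$, so the answer $\tau_n$ is correct for them. Hence $\varphi_i$ decides all formulas at $(\bar x,x_{e+1})$.

In every case the cofinality of $k$ is preserved, by Lemma 5.4(3). This completes the construction, and we put $K=\bigcup_sK_s$. This is a real closed field in which $k$ is cofinal. Taking inverses, every positive element of $K$ has a positive element of $k$ below it.

**Proposition 5.5.** *No number locates a gap of $K$ on $\mathcal B$.*

*Proof.* Suppose that $e$ locates a gap $(L^*,U^*)$ on $\mathcal B$, and put $L=L^*\cap K_e$ and $U=U^*\cap K_e$. Both sets are nonempty by cofinality. For every $a\in L^*$ there is a positive $\delta\in k$ with $a+\delta\in L^*$, and symmetrically for $U^*$. So $L$ has no greatest element and $U$ has no least. Thus $(L,U)$ is a gap of $K_e$ that $e$ locates on $\mathcal B_e$, and we were in Case 2 or Case 3.

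In Case 2, the field $K$ contains $z$ with $L<z<U$. If $z\in L^*$, take a positive $\delta\in k$ with $z+\delta\in L^*$, and then $a\in L$ with $a+\delta\in U$. This is impossible because $a+\delta<z+\delta$. If $z\in U^*$, take a positive $\delta\in k$ with $z-\delta\in U^*$, and again $a\in L$ with $a+\delta\in U$. Then $z<a+\delta$, so $z-\delta<a$, which is also impossible.

In Case 3, the triples $u_i$ and $u_i'$ are basic names with values $x_{e+1}<x_{e+1}+\delta$. So $\varphi_e(u_i,u_i')$ halts with output $0$ or $1$, after $t$ steps say. Output $0$ requires $x_{e+1}\in L^*$, but then $x_{e+1}=b_t\in U$. Output $1$ requires $x_{e+1}+\delta\in U^*$, but then $x_{e+1}+\delta=a_t+\delta\in L$. ∎

### 5.2 Naming cut points

By Proposition 5.5 and Lemma 2.6, a cut that is located by a program has a cut point. But completeness in $\mathsf{Eff}$ requires us to compute a name of that point from the program. We therefore use the program itself as a name.

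This looks circular, since the program has to accept names as inputs. We break the circle by requiring only that it works on names built from basic names and *smaller* indices.

Let $C_n$ be the set of formulas that define a continuous function $k^n\to k$. This is a decidable set. By (R1), each $f\in C_n$ also defines a continuous function $K^n\to K$, which we again denote by $f$.

**Definition 5.6** (Term, admissibility, $\mathcal T_e$, $\mathcal T$). A *term* is an expression $f(s_1,\dots,s_n)$, where $f\in C_n$ and each *atom* $s_j$ is a basic name or a symbol $\mathsf{cut}(e)$ with $e\in\mathbb N$. If all of its atoms have values, then its value is $f([\![s_1]\!],\dots,[\![s_n]\!])$. By recursion on $e$ we stipulate:

1. $\mathcal T_e$ is the set of terms whose atoms are basic names or symbols $\mathsf{cut}(e')$ with $e'<e$ admissible;
2. $e$ is *admissible* if it locates some point $x\in K$ on $\mathcal T_e$, and in that case $[\![\mathsf{cut}(e)]\!]=x$.

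We put $\mathcal T=\bigcup_e\mathcal T_e$.

We identify an atom with the term that applies the identity function to it. Thus every element of $K$ is the value of a term in $\mathcal T_0$. This implies that the point $x$ in (2) is unique: if $x<[\![a]\!]<[\![b]\!]<x'$, then no answer on $(a,b)$ is correct for both $x$ and $x'$.

The elements of $k$ are terms without atoms. By composing formulas, we can effectively apply any $f\in C_n$ to terms without introducing new atoms. In particular, we can add and multiply terms and take their minima and maxima. By identifying variables, we may assume that the atoms of a term are distinct.

### 5.3 Approximate comparison

To compare a term $f(\bar s,\mathsf{cut}(e))$ with a constant, we would like to ask $\varphi_e$ about the points where $f(\bar s,-)$ crosses that constant. These points are definable from $\bar s$, but not continuously so, and hence need not be given by terms. The next lemma provides continuous substitutes.

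**Lemma 5.7** (Continuous substitutes). *Let $Y\subseteq k^n$ be closed, bounded and definable, let $\xi\colon Y\to k^m$ be definable, and let $\eta\in k$ be positive. There are finitely many pairs of continuous definable functions $g_j\colon k^n\to k$ and $h_j\colon k^n\to k^m$ such that*

1. *for every $y\in Y$ there is $j$ with $g_j(y)\ge1$;*
2. *if $g_j(y)>0$, then there is $y'\in Y$ with $\|y-y'\|<\eta$ and $\|h_j(y)-\xi(y')\|<\eta$.*

*Proof.* We use induction on $\dim Y$. If $Y$ is empty, no pairs are needed. Otherwise, use (R4) to partition $Y$ into finitely many nonempty definable sets $D_l$ on which $\xi$ is continuous. Let $Z$ be the closure of $\bigcup_l(\overline{D_l}\setminus D_l)$. This is a closed and bounded subset of $Y$, and $\dim Z<\dim Y$ by (R6).

The induction hypothesis gives pairs $(g_j,h_j)$ for the restriction of $\xi$ to $Z$. They satisfy (2) for $Y$ as well. After doubling each $g_j$, every point of $Z$ has $g_j\ge2$ for some $j$. So the closed and bounded set
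$$
W=\{y\in Y\mid g_j(y)\le1\text{ for all }j\}
$$
is disjoint from $Z$. Condition (1) already holds outside $W$, so we are done if $W$ is empty.

Otherwise, note that each $W\cap D_l=W\cap\overline{D_l}$ is closed, so that $\xi$ is continuous on $W$. By (R5), its restriction to $W$ extends to a continuous definable $h\colon k^n\to k^m$. Define
$$
g(y)=1-\frac1\eta\,\inf_{y'\in W}\max\bigl(\|y-y'\|,\ \|h(y)-\xi(y')\|\bigr).
$$
The infimum exists by (R2). It is the distance from $(y,h(y))$ to a fixed set, so it is continuous in $y$. We have $g=1$ on $W$, and $(g,h)$ satisfies (2) by construction. Adding this pair finishes the proof. ∎

**Proposition 5.8** (Approximate comparison). *There is a partial computable function $\mathsf{test}$ such that, for every $t\in\mathcal T$, either*
$$
\mathsf{test}(t)=0\text{ and }[\![t]\!]>0,\qquad\text{or}\qquad\mathsf{test}(t)=1\text{ and }[\![t]\!]<1.
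$$

*Proof.* If all atoms of $t$ are basic names, we decide $[\![t]\!]>0$ exactly. Otherwise, let $e$ be the largest number such that $\mathsf{cut}(e)$ occurs in $t$, and write $t=f(\bar s,\mathsf{cut}(e))$ with $\bar s=(s_1,\dots,s_n)$. Let $y\in K^n$ and $x\in K$ be the values of $\bar s$ and $\mathsf{cut}(e)$.

Every term $g(\bar s)$ with $g\in C_n$ lies in $\mathcal T_e$, so it is a legitimate input for $\varphi_e$. All recursive calls of $\mathsf{test}$ will be on such terms, and we prove termination and correctness by induction on $e$. The algorithm never has to check admissibility.

*Step 1: a bound.* We find a positive $M\in k$ with $\|y\|\le M$ and $|x|\le M$. The value of a basic name can be compared with constants directly. For an atom $\mathsf{cut}(e')$, we compute $\varphi_{e'}(c,c+1)$ for the constants $c\in k$ in turn. The answer $0$ gives the lower bound $c$, and the answer $1$ gives the upper bound $c+1$. Both answers occur, because $k$ is cofinal in $K$.

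*Step 2: a modulus.* By (R5) there is $\eta\in k$ with $0<\eta<1/3$ such that, for all $p,q\in[-M,M]^{n+1}$,
$$
\|p-q\|<3\eta\implies|f(p)-f(q)|<1/2.\tag{$\dagger$}
$$

*Step 3: the crossing points.* Put $Y=[-M,M]^n$ and, for $y'\in Y$,
$$
S(y')=\{x'\in[-M,M]\mid f(y',x')\ge1/2\}\cup\{M+1\}.
$$
The extra point makes this closed and bounded set nonempty. By (R2) there are definable functions $\alpha_l\le\beta_l$ on $Y$, for $1\le l\le r$, such that
$$
S(y')=\bigcup_{l=1}^r\,[\alpha_l(y'),\beta_l(y')].
$$
To obtain them, list the component intervals in increasing order and repeat the last one as often as necessary. Apply Lemma 5.7 to $\xi=(\alpha_1,\beta_1,\dots,\alpha_r,\beta_r)$ and $\eta$ to get pairs $(g_j,h_j)$.

For any given $\eta$ and formulas for $\xi$, $g_j$ and $h_j$, the properties required in Steps 2 and 3 are expressed by a sentence. So we can find these data by search, and by (R1) their properties continue to hold in $K$.

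*Step 4: the recursive calls.* Compute $\mathsf{test}(g_j(\bar s))$ for every $j$. Since $g_j(y)\ge1$ for some $j$, at least one call returns $0$. Fix the first such $j$, so that $g_j(y)>0$, and write $h_j(y)=(a_1,b_1,\dots,a_r,b_r)$. We have terms in $\mathcal T_e$ for all the $a_l$ and $b_l$. By Lemma 5.7(2), there is $y'\in K^n$ with $\|y'\|\le M$ such that
$$
\|y-y'\|<\eta,\qquad|a_l-\alpha_l(y')|<\eta,\qquad|b_l-\beta_l(y')|<\eta\qquad(1\le l\le r).
$$
The algorithm does not need to find $y'$.

*Step 5: the queries.* For each $l$, apply $\varphi_e$ to the terms for the two pairs
$$
(a_l-2\eta,\;a_l-\eta)\qquad\text{and}\qquad(b_l+\eta,\;b_l+2\eta).
$$
If for some $l$ the answers are $0$ and $1$ respectively, return $0$. Otherwise return $1$.

Suppose that we return $0$ because of $l$. Then $a_l-2\eta<x<b_l+2\eta$, so $\alpha_l(y')-3\eta<x<\beta_l(y')+3\eta$. Hence there is $x'\in S(y')$ with $|x-x'|<3\eta$. As $x\le M$ and $3\eta<1$, we have $x'\ne M+1$. So $f(y',x')\ge1/2$, and $(\dagger)$ gives $f(y,x)>0$.

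Suppose that we return $1$. Then for every $l$ we have $x<a_l-\eta<\alpha_l(y')$ or $x>b_l+\eta>\beta_l(y')$. So $x\notin S(y')$, which means that $f(y',x)<1/2$. Now $(\dagger)$ gives $f(y,x)<1$. ∎

**Corollary 5.9.** *There are algorithms that, given $a,b,t\in\mathcal T$,*

1. *find $\delta\in k$ with $0<\delta<[\![t]\!]$, provided that $[\![t]\!]>0$;*
2. *select a true statement among $[\![a]\!]<[\![t]\!]$ and $[\![t]\!]<[\![b]\!]$, provided that $[\![a]\!]<[\![b]\!]$;*
3. *find the sign of $[\![t]\!]$ and a term for its inverse, provided that $[\![t]\!]\neq0$;*
4. *find $c\in k$ with $[\![t]\!]<c$.*

*Proof.* (1) Search for a positive $\delta\in k$ with $\mathsf{test}(t/\delta-1)=0$. Any such $\delta$ is below $[\![t]\!]$. The search succeeds, because this answer is forced when $2\delta\le[\![t]\!]$.

(2) Apply (1) to $b-a$ to get $\delta$, and compute $\mathsf{test}((t-a)/\delta)$. The answer $0$ gives $[\![a]\!]<[\![t]\!]$, and the answer $1$ gives $[\![t]\!]<[\![a]\!]+\delta<[\![b]\!]$.

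(3) Run the search in (1) on $t$ and $-t$ in parallel. Exactly one succeeds, and it yields some $\delta$. Accordingly, the inverse is $1/\max(t,\delta)$ or $-1/\max(-t,\delta)$. These are terms, since $w\mapsto1/\max(w,\delta)$ is continuous and definable.

(4) Search for $d\in k$ with $\mathsf{test}(t-d)=1$ and return $d+1$. This answer is forced when $d\ge[\![t]\!]$. ∎

### 5.4 The complete field

An *assembly* is a set together with a nonempty set of numbers, its realisers, for each element. It is *modest* if distinct elements have no realiser in common. We use three standard facts about $\mathsf{Eff}$, for which we refer to [Hyl82] and [vO08, Chapters 2 and 3].

- Assemblies, with the functions that are tracked by a partial computable function, form a full subcategory. Any subset of an assembly, with the inherited realisers, is a $\neg\neg$-closed subobject.
- Consider a sentence built from equations and such subobjects using $\wedge$, $\to$, $\neg$ and universal quantification over assemblies. It is valid in $\mathsf{Eff}$ exactly when it is true of the underlying sets. We call such sentences *negative*.
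- An element $L$ of the power object of an assembly is represented by assigning to each element $a$ a set of numbers, the realisers of $a\in L$. A statement about all subsets is valid if one number realises it for all such assignments.

**Definition 5.10** ($F$). Let $F$ be the modest set with underlying set $K$ in which the realisers of $x$ are the terms $t\in\mathcal T$ with $[\![t]\!]=x$. Its order is the $\neg\neg$-closed subobject of $F\times F$ given by the order of $K$.

**Lemma 5.11.** *In $\mathsf{Eff}$, the object $F$ is an ordered field with $k$ as a cofinal ordered subfield.*

*Proof.* The ring operations, $\min$, $\max$ and the inclusion of $k$ are tracked by operations on terms. The ring laws and conditions (1) and (2) of Definition 2.1 are negative and true in $K$. The same goes for the statement that the inclusion is an embedding of ordered rings. Conditions (3) and (4) of Definition 2.1 are realised by parts (2) and (3) of Corollary 5.9, and cofinality is realised by part (4). ∎

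**Lemma 5.12.** *In $\mathsf{Eff}$, the ordered field $F$ is Dedekind complete.*

*Proof.* Suppose that we are given a realiser of the statement that $(L,U)$ is a cut. Let $L^*\subseteq K$ be the set of those $a$ for which $a\in L$ has a realiser, and define $U^*$ likewise. Every element of $K$ has a realiser, and so does every true inequality. Applying the given realiser to these shows that $(L^*,U^*)$ is a cut of $K$ in the ordinary sense.

A true inequality $[\![a]\!]<[\![b]\!]$ is realised by the pair of terms $(a,b)$ itself. So the realiser of locatedness takes any $a,b\in\mathcal T$ with $[\![a]\!]<[\![b]\!]$ to a realiser of $[\![a]\!]\in L\vee[\![b]\!]\in U$. From it we compute an index $e$ for the function that reports which disjunct is selected. Then $e$ locates $(L^*,U^*)$ on $\mathcal T$.

Composing $\varphi_e$ with the computable inclusion of $\mathcal B$ into $\mathcal T$, we see that some number locates $(L^*,U^*)$ on $\mathcal B$. By Proposition 5.5 this cut is not a gap, so it has a cut point $x\in K$ by Lemma 2.6. Thus $e$ locates $x$ on $\mathcal T$, and in particular on $\mathcal T_e$. This says that $e$ is admissible and that $\mathsf{cut}(e)$ is a realiser of $x$.

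It remains to realise that $x$ is the cut point of $(L,U)$. Let $a\in\mathcal T$. If $[\![a]\!]\in L$ has a realiser, then $[\![a]\!]<x$ is true, and it is realised by $(a,\mathsf{cut}(e))$. Conversely, if $[\![a]\!]<x$, apply the realiser of locatedness to $(a,\mathsf{cut}(e))$. Since $x\notin U^*$, it must select the first disjunct, and so it returns a realiser of $[\![a]\!]\in L$. The argument for $U$ is symmetric.

All of these computations depend only on the given realiser, and not otherwise on $L$ and $U$. Hence a single number realises Dedekind completeness. ∎

*Proof of Theorem 5.1.* Combine Lemmas 5.11 and 5.12. ∎

**Corollary 5.13.** *The effective topos has a Dedekind complete ordered field with an infinitesimal. Hence, in intuitionistic higher-order logic with natural numbers, the Archimedean axiom follows neither from Dedekind completeness nor from Bishop's least upper bound principle, even in the presence of dependent choice, Markov's principle and Church's thesis.*

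*Proof.* Order the field of rational functions $\mathbb Q(\varepsilon)$ so that $\varepsilon$ is infinitesimal. This is a computable ordered field, so it has a computable real closure $k$ [Mad70]. Let $F$ be as in Theorem 5.1. The statement that $\varepsilon$ is infinitesimal in $F$ is negative and true, and hence valid. By Lemma 2.4, the field $F$ also satisfies Bishop's principle. ∎

**Remark 5.14.** By Theorem 3.1, the field of Corollary 5.13 is not separable in $\mathsf{Eff}$, although its underlying set is countable. Some noneffective choice, like that of the indices $i_s$, is therefore unavoidable: the set of realisers of such a field cannot be computably enumerable.

### 5.5 Notes

Case 3 of the construction uses a name that changes its course once a program has committed to an answer. This device is familiar from proofs of the Kreisel–Lacombe–Shoenfield theorem [KLS59]. The cofinality statement in Lemma 5.4(3) is a known property of types over o-minimal structures, cf. [Mar86]. Lemma 5.7 plays the role that virtual roots [GLM98] play for polynomials, by replacing discontinuous root functions with continuous ones.

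## 6 Conclusion

### 6.1 Summary

The Archimedean axiom cannot be dropped from the constructive characterisation of the reals as a Dedekind complete ordered field. It is redundant under excluded middle, in function realisability, and for separable fields under countable choice. But complete fields can have infinitesimals in the effective topos. They can also have them in Grothendieck toposes, even if the order is decidable and the unit interval is compact for sequences of intervals.

### 6.2 Future work

We do not know whether countable choice can be removed from Theorem 3.1, or whether the field in Corollary 5.13 can be chosen to have a decidable order.

Our results concern toposes, and we have not constructed a model of Abstract Stone Duality. The real line of [BT09] is required to be overt, which in $\mathsf{Eff}$ would mean that semidecidable predicates are closed under existential quantification over the field. Theorem 3.1 excludes the usual way of achieving this, by searching through a dense sequence. It would be interesting to know whether an overt example exists nonetheless.
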